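\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[a4paper, margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\df}{\mathrm{d}}
\newcommand{\Df}{\mathrm{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Qh}{Q^{\frac12}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[Guiding infinite-dimensional diffusions: a short proof]{A finite-dimensional proof of the guided change of measure for infinite-dimensional diffusions}
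\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pieper-Sethmacher, Avitabile and van der Meulen constructed a guided distribution for a discretely observed diffusion in a Hilbert space and computed the density of the smoothing distribution with respect to it. Their proof rests on the theory of generators of infinite-dimensional transition semigroups. We give a short proof that needs only It\^o's formula in Euclidean space, Girsanov's theorem and Gronwall's inequality. The likelihood of all observations, past and future, is written as one Gaussian density evaluated along one finite-dimensional It\^o process, so no approximation and no induction over observation times is required. The martingale property is obtained for nonlinearities of linear growth, and an example shows that it can fail when no growth condition is imposed.
\end{abstract}

\maketitle

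\section{Introduction}

The law of a diffusion given noisy observations can rarely be sampled directly. A common remedy is to simulate a \textit{guided process}, whose drift contains an explicit pull towards the data, and to reweight its paths. For mild solutions of stochastic evolution equations this was carried out in \cite{PAM}. The filtering, smoothing and parameter estimation algorithms of that paper all rest on its Theorem~2.7, which constructs the guided process by a change of measure and yields the weights.

A mild solution need not be a semimartingale, and the proof in \cite{PAM} deals with this through a general theory of exponential changes of measure in infinite dimensions. The present paper shows that this theory is not needed. The guiding function depends on the solution only through finitely many linear functionals, and these are semimartingales by the very definition of a mild solution.

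\subsection{Setup}
Let $A$ generate a strongly continuous semigroup $(S_t)_{t\ge0}$ on a separable Hilbert space $H$. Let $Q$ be a non-negative symmetric trace-class operator, $F:[0,T]\times H\to H$ a continuous map and $W$ a cylindrical Wiener process on a stochastic basis $(\Omega,\calF,(\calF_t),\P)$. We study
\begin{equation}\label{eq:dX}
\df X_t=[AX_t+F(t,X_t)]\,\df t+\Qh\,\df W_t,\qquad X_0\sim\mu_0,
\end{equation}
where $\mu_0$ is any Borel probability measure on $H$. A \textit{mild solution} is a continuous adapted process with
\begin{equation}\label{eq:mild}
X_t=S_tX_0+\int_0^tS_{t-s}\big[F(s,X_s)\,\df s+\Qh\,\df W_s\big],\qquad t\in[0,T].
\end{equation}
As in \cite{PAM}, equation \eqref{eq:dX} is supposed to have a unique mild solution $X$. Uniqueness in law suffices for us. It is implied by pathwise uniqueness, by the Yamada--Watanabe theorem \cite{Ond}.

At times $0=t_0<t_1<\dots<t_n=T$ the data are
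\[
Y_j=LX_{t_j}+\varepsilon_j,\qquad j=1,\dots,n.
\]
Here $L:H\to\R^m$ is bounded and linear, and the $\varepsilon_j$ are independent centred Gaussian vectors with positive definite covariance $\Sigma$, independent of $\calF_T$. We fix a realisation $y=(y_1,\dots,y_n)\in\R^{nm}$.

\begin{assumption}\label{ass:growth}
There is a constant $C$ such that $|F(t,x)|\le C(1+|x|)$ for all $t\in[0,T]$ and $x\in H$.
\end{assumption}

No growth condition is printed in \cite{PAM}. However, the proof given there invokes lemmas from \cite{PMV1}, whose standing hypothesis is that $F$ satisfies Assumption~\ref{ass:growth} and is globally Lipschitz. Section~\ref{sec:example} shows that the theorem is false if growth conditions are omitted altogether.

\subsection{Related work}
Guided processes in $\R^d$ were developed in \cite{DH,SMZ,MSM}, among other papers. In the language of Markov processes they arise from an exponential change of measure \cite{PR}. This viewpoint was extended to mild solutions in \cite{PMV1} and applied to bridges in \cite{PMV2}. The more recent papers \cite{PP,BDF} treat the exact $h$-transform in infinite dimensions, and \cite{HSAS} treats it for several observations in $\R^d$.

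The only earlier proof of \cite[Theorem 2.7]{PAM} that we know of is the original one. It computes the guiding function by a backward recursion and identifies the action of the generator on it by a theorem of Manca \cite{Man}. It then applies an It\^o-type formula \cite[Lemma 3.3]{PMV1}, which rests on Yosida approximations and on a core of exponential test functions for the topology of bounded pointwise convergence. An induction over the observation intervals and a martingale criterion \cite[Lemma C.1]{PMV1} complete the argument. None of these results is used below.

Our argument combines three known ideas. That $S_{T-t}X_t$ is an It\^o process is the idea behind the mild It\^o formula of Da Prato, Jentzen and R\"ockner \cite{DJR}; the projection $LS_{T-t}X_t$ also appears in the analysis of guided bridges in \cite{PMV2}. Stacking the future observations into one Gaussian vector is taken from \cite{MSM} and \cite{PAM}. Lemma~\ref{lem:benes} is a version of the criterion of Bene\v{s} \cite{Ben}, proved by the usual stopping argument; see for instance \cite{CG}. Our contribution is to keep the past observations in the stack as well, and to see that the change of measure then follows from a single use of the classical It\^o formula.

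\subsection{Approach}
Suppose first that $n=1$. Applying $LS_{T-t}$ to \eqref{eq:mild} shows that $\xi_t=LS_{T-t}X_t$ is an It\^o process in $\R^m$, with
\[
\df\xi_t=LS_{T-t}\big[F(t,X_t)\,\df t+\Qh\,\df W_t\big].
\]
The operator $A$ has disappeared. The guiding function, evaluated at $X_t$, is the Gaussian density at $y$ with mean $\xi_t$ and covariance $\Sigma+[\xi]_T-[\xi]_t$. This covariance decreases exactly as fast as the quadratic variation $[\xi]$ increases. By the heat equation, only the first-order term survives in It\^o's formula, and that term gives the change of measure.

For general $n$ we run one such process for each observation and freeze it at its observation time. The frozen blocks supply the likelihood of the past observations. The same computation therefore covers all of $[0,T]$ at once.

\subsection{Outline}
Section~\ref{sec:changes} defines the two measures and states the main result, Theorem~\ref{thm:main}. Its complete proof is in Appendix~\ref{app:A}. Section~\ref{sec:example} and Appendix~\ref{app:B} contain the counterexample. Appendix~\ref{app:C}, which is not needed for the main result, gives a direct proof of the equation for the conditioned process.

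\subsection{Frequently used notation}
We write $|\cdot|$ for the norm of $H$ and $\|\cdot\|$ for the norm of $C([0,T];H)$. The Gaussian density with mean $\xi$ and covariance $R$ is $f(\cdot\,;\xi,R)$, and $\nabla f$, $\nabla^2f$ are its derivatives in $\xi$. We put $k(x,y_j)=f(y_j;Lx,\Sigma)$. The laws of $X$ under $\P$, $\P^h$ and $\P^g$ are $\calL(X)$, $\calL^h(X)$ and $\calL^g(X)$.

For a progressively measurable $H$-valued process $\theta$ with $\int_0^T|\theta_s|^2\df s<\infty$ almost surely, set
\[
\calE_t(\theta)=\exp\Big(\int_0^t\langle\theta_s,\df W_s\rangle-\frac12\int_0^t|\theta_s|^2\,\df s\Big).
\]
We use Girsanov's theorem in the following form \cite[Section 10.2]{DZ}. If $\E[\calE_T(\theta)]=1$, which holds whenever $\theta$ is bounded, then $W-\int_0^\cdot\theta_s\,\df s$ is a cylindrical Wiener process under $\calE_T(\theta)\,\df\P$.

\section{Changes of measure}\label{sec:changes}

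\subsection{The smoothing distribution}
The conditional density of $(Y_1,\dots,Y_n)$ given $X$, evaluated at $y$, is
\[
\Lambda(X)=\prod_{j=1}^nk(X_{t_j},y_j).
\]
By Bayes' formula, the smoothing distribution is therefore the law $\calL^h(X)$ of $X$ under
\begin{equation}\label{eq:Ph}
\df\P^h=\frac{\Lambda(X)}{C^h}\,\df\P,\qquad C^h=\E[\Lambda(X)].
\end{equation}
This is the measure $\P^h$ of \cite[Section 2.1]{PAM}.

\subsection{The guided distribution}\label{sec:guided}
Fix $a\in L^1([0,T];H)$. The auxiliary Ornstein--Uhlenbeck process started from $x$ at time $t$ is
\[
Z^{t,x}_s=S_{s-t}x+\int_t^sS_{s-r}\big[a_r\,\df r+\Qh\,\df W_r\big],\qquad s\in[t,T].
\]
The guiding function and its score are
\[
g(t,x)=\E\Big[\prod_{t_j\ge t}k(Z^{t,x}_{t_j},y_j)\Big],\qquad G(t,x)=\Df_x\log g(t,x).
\]
To compute them, let $L_t:H\to\R^{nm}$ be the operator whose $j$th block is $LS_{t_j-t}$ if $t_j\ge t$ and $0$ if $t_j<t$. Put
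\[
\alpha_t=\int_t^TL_sa_s\,\df s,\qquad R_t=\diag(\Sigma,\dots,\Sigma)+\int_t^TL_sQL_s^*\,\df s .
\]

\begin{proposition}\label{prop:g}
Let $t\in[0,T]$ and $x\in H$, and let $z\in\R^{nm}$ have blocks $z_j=0$ for $t_j\ge t$. With $\xi=z+L_tx+\alpha_t$,
\begin{equation}\label{eq:g}
g(t,x)\prod_{t_j<t}f(y_j;z_j,\Sigma)=f(y;\xi,R_t),\qquad
G(t,x)=L_t^*\nabla\log f(y;\xi,R_t).
\end{equation}
In particular, $g$ is positive and bounded, and $G(t,x)=L_t^*R_t^{-1}(y-L_tx-\alpha_t)$ is affine in $x$ with coefficients bounded on $[0,T]$.
\end{proposition}

Deleting the blocks with $t_j<t$ gives the closed form of \cite[Theorem 2.6]{PAM}. Now let $C^g=\E[g(0,X_0)]$ and define
\begin{equation}\label{eq:Eg}
E^g_t=\frac{g(t,X_t)}{C^g\,\Psi_t(X)}\prod_{t_j<t}k(X_{t_j},y_j),\qquad
\Psi_t(X)=\exp\Big(\int_0^t\langle F(s,X_s)-a_s,G(s,X_s)\rangle\,\df s\Big).
\end{equation}
The next identity is the key step. It holds for any mild solution of \eqref{eq:dX} and does not require Assumption~\ref{ass:growth}.

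\begin{proposition}\label{prop:key}
Almost surely, $E^g_t=E^g_0\,\calE_t\big(\Qh G(\cdot,X)\big)$ for all $t\in[0,T]$.
\end{proposition}

Parts (i) and (ii) of the following theorem are \cite[Theorem 2.7]{PAM}, and part (iii) is the formula for the weights that is deduced from it there.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass:growth} hold.
\begin{itemize}
\item[(i)] The process $E^g$ is a positive $\P$-martingale of mean one.
\item[(ii)] Under $\df\P^g=E^g_T\,\df\P$, the process $W^g=W-\int_0^\cdot\Qh G(s,X_s)\,\df s$ is a cylindrical Wiener process and $X$ is a mild solution of
\begin{equation}\label{eq:dXg}
\df X_t=[AX_t+F(t,X_t)+QG(t,X_t)]\,\df t+\Qh\,\df W^g_t,\qquad X_0\sim\mu_0^g,
\end{equation}
where $\mu_0^g(\df x)=g(0,x)\mu_0(\df x)/C^g$. The solution of \eqref{eq:dXg} is unique in law. It is pathwise unique if $F$ is Lipschitz in $x$ on bounded sets, uniformly in $t$.
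\item[(iii)] The smoothing and guided distributions are equivalent, and
\[
\frac{\df\calL^h(X)}{\df\calL^g(X)}(X)=\frac{C^g}{C^h}\,\Psi_T(X).
\]
\end{itemize}
\end{theorem}

In particular, all conclusions, including pathwise uniqueness, hold under the Lipschitz hypothesis on which the original proof depends.

\begin{remark}
In \cite{PAM} the exponent in \eqref{eq:Eg} has $F$ in place of $F-a$. The two agree for $a=0$, the choice made in the case study there. For other $a$ the correction is needed. Omitting it multiplies the positive local martingale of Proposition~\ref{prop:key} by the finite-variation factor $\exp(-\int_0^t\langle a_s,G(s,X_s)\rangle\,\df s)$, and the product is a local martingale only if this factor is constant. Also, $a$ is called predictable in \cite{PAM}, but the Gaussian transition kernels used there presuppose that it is deterministic.
\end{remark}

\section{Case study: a guided process that explodes}\label{sec:example}

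We show that continuity of $F$ and well-posedness of \eqref{eq:dX} are not enough for Theorem~\ref{thm:main}. Take $H=\R^2$, with points $x=(u,v)$, and
\[
A=0,\quad Q=I,\quad a=0,\quad n=m=T=1,\quad Lx=u+v,\quad\Sigma=1,\quad y=0,\quad X_0=(4,0).
\]
Then $R_t=3-2t$ and $G(t,x)=-\frac{u+v}{3-2t}\,(1,1)$. Choose the smooth nonlinearity
\begin{equation}\label{eq:Fex}
F(t,x)=\Big(\frac{u^2}{1+v^2},\,0\Big)-G(t,x).
\end{equation}

\begin{proposition}\label{prop:example}
For \eqref{eq:Fex}, equation \eqref{eq:dX} has a pathwise unique solution on $[0,1]$ from every starting time and state. Equation \eqref{eq:dXg} has no solution on $[0,1]$, and $E^g$ is not a martingale.
\end{proposition}

Explosion of the guided dynamics is the only possible obstruction to the martingale property; see Remark~\ref{rem:sharp}.

\appendix

\section{Proofs of Section \ref{sec:changes}}\label{app:A}

\begin{proof}[Proof of Proposition \ref{prop:g}]
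The vector $\xi+\int_t^TL_s\Qh\,\df W_s+(\varepsilon_1,\dots,\varepsilon_n)$ is Gaussian with mean $\xi$ and covariance $R_t$. Its $j$th block is $z_j+\varepsilon_j$ if $t_j<t$, and $LZ^{t,x}_{t_j}+\varepsilon_j$ if $t_j\ge t$. Computing its density at $y$ by conditioning on $W$ gives the first identity in \eqref{eq:g}. The second is its logarithmic derivative in $x$. For the remaining claims take $z=0$, and note that $L_t$ and $\alpha_t$ are bounded and $R_t\ge\diag(\Sigma,\dots,\Sigma)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Consider the $\R^{nm}$-valued It\^o process
\[
\xi_t=\alpha_t+L_0X_0+\int_0^tL_s\big[F(s,X_s)\,\df s+\Qh\,\df W_s\big],
\]
and put $\ell_t=f(y;\xi_t,R_t)$. By \eqref{eq:mild} at time $t\wedge t_j$, the $j$th block of $\xi_t-\alpha_t$ is $LS_{t_j-t}X_t$ if $t_j\ge t$, and $LX_{t_j}$ if $t_j<t$. Thus \eqref{eq:g} applies with $x=X_t$ and $z_j=LX_{t_j}$ for $t_j<t$. It gives
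\begin{equation}\label{eq:ell}
\ell_t=g(t,X_t)\prod_{t_j<t}k(X_{t_j},y_j),\qquad
L_t^*\nabla f(y;\xi_t,R_t)=\ell_t\,G(t,X_t).
\end{equation}

Apply It\^o's formula to the smooth function $(\xi,R)\mapsto f(y;\xi,R)$. The Gaussian density satisfies the heat equation: its derivative in $R$ along a symmetric matrix $B$ is $\frac12\tr(B\nabla^2f)$. Since $\df R_t=-L_tQL_t^*\,\df t=-\df[\xi]_t$, the term in $\df R_t$ cancels the second-order term. Using $\df\alpha_t=-L_ta_t\,\df t$ and \eqref{eq:ell}, we are left with
\[
\df\ell_t=\langle\nabla f(y;\xi_t,R_t),\df\xi_t\rangle
=\ell_t\,\langle G(t,X_t),F(t,X_t)-a_t\rangle\,\df t+\ell_t\,\langle\Qh G(t,X_t),\df W_t\rangle .
\]
By \eqref{eq:Eg} and \eqref{eq:ell}, $E^g_t=\ell_t/(C^g\Psi_t(X))$. The product rule therefore yields $\df E^g_t=E^g_t\langle\Qh G(t,X_t),\df W_t\rangle$, which is the assertion.
\end{proof}

\begin{lemma}\label{lem:benes}
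Let $b,\gamma:[0,T]\times H\to H$ be Borel maps of linear growth in $x$, uniformly in $t$. Let $X$ be a mild solution of \eqref{eq:dX} with $b$ in place of $F$, and put $\theta_t=\Qh\gamma(t,X_t)$. Then $\calE(\theta)$ is a martingale. Under $\calE_T(\theta)\,\df\P$, the process $X$ is a mild solution with nonlinearity $b+Q\gamma$, driven by $W-\int_0^\cdot\theta_s\,\df s$, and has the same initial law.
\end{lemma}

\begin{proof}
Let $\tau_r=T\wedge\inf\{t:|X_t|\ge r\}$. The process $\theta_s\one_{\{s<\tau_r\}}$ is bounded. Hence $\df\P_r=\calE_{\tau_r}(\theta)\,\df\P$ is a probability measure under which $W^r=W-\int_0^{\cdot\wedge\tau_r}\theta_s\,\df s$ is a cylindrical Wiener process. In terms of $O^r_t=\int_0^tS_{t-s}\Qh\,\df W^r_s$, the equation for $X$ reads
\[
X_t=S_tX_0+\int_0^tS_{t-s}\big[b(s,X_s)+\one_{\{s<\tau_r\}}Q\gamma(s,X_s)\big]\,\df s+O^r_t .
\]
So $O^r$ is continuous, and Gronwall's inequality gives $\|X\|\le K(1+|X_0|+\|O^r\|)$ with a constant $K$ independent of $r$. The laws of $X_0$ and of $O^r$ under $\P_r$ do not depend on $r$ either. Since $\tau_r=T$ on $\{\|X\|<r\}$, it follows that
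\[
\E[\calE_T(\theta)]\ge\P_r(\|X\|<r)\longrightarrow1\qquad(r\to\infty).
\]
Thus the supermartingale $\calE(\theta)$ has constant mean and is a martingale. The rest is Girsanov's theorem, together with $\calE_0(\theta)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textit{Martingale property and dynamics.} Combine Proposition~\ref{prop:key} with Lemma~\ref{lem:benes} for $(b,\gamma)=(F,G)$. The factor $E^g_0=g(0,X_0)/C^g$ is positive, bounded, $\calF_0$-measurable and of mean one. It therefore preserves the martingale property, and as a density it only changes the initial law to $\mu^g_0$. This proves (i) and the first sentence of (ii).

\textit{Uniqueness.} Let $X'$ solve \eqref{eq:dXg} under some measure $\P'$, with Wiener process $W'$, and put $\theta'_t=\Qh G(t,X'_t)$. Write $E^g_t(X')$ for the path functional \eqref{eq:Eg} evaluated at $X'$. Apply Lemma~\ref{lem:benes} with $(b,\gamma)=(F+QG,-G)$ and then reweight by $1/E^g_0(X')$, which turns $\mu_0^g$ into $\mu_0$. This gives an equivalent probability measure $\P''$ under which $X'$ solves \eqref{eq:dX}, driven by $W''=W'+\int_0^\cdot\theta'_s\,\df s$. So $X'$ has law $\calL(X)$ under $\P''$. Moreover, by Proposition~\ref{prop:key} applied under $\P''$,
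\[
\frac{\df\P'}{\df\P''}=E^g_0(X')\exp\Big(\int_0^T\langle\theta'_s,\df W''_s\rangle-\frac12\int_0^T|\theta'_s|^2\,\df s\Big)=E^g_T(X').
\]
Hence $X'$ has law $\calL^g(X)$ under $\P'$.

If $F$ is Lipschitz on bounded sets, so is $F+QG$. Two solutions with the same initial value and Wiener process have bounded paths, and the noise cancels in their difference. They coincide by Gronwall's inequality, applied path by path.

\textit{Weights.} Since $g(T,x)=k(x,y_n)$, we have $E^g_T=\Lambda(X)/(C^g\Psi_T(X))$. This density and the one in \eqref{eq:Ph} are strictly positive functions of the path $X$. Taking their ratio gives (iii).
\end{proof}

\begin{remark}\label{rem:sharp}
Without Assumption~\ref{ass:growth}, Proposition~\ref{prop:key} still shows that $\df\P^g_r=E^g_{\tau_r}\,\df\P$ is a probability measure. Under it, $X$ follows the guided dynamics until $\tau_r$. By monotone convergence,
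\[
\E[E^g_T]=\lim_{r\to\infty}\P^g_r(\|X\|<r).
\]
So for an arbitrary continuous $F$, part (i) holds if and only if this limit is one, that is, if and only if the guided dynamics do not explode. In that case the proof above also gives (iii), and (ii) apart from the assertion on uniqueness in law.
\end{remark}

\section{Proof of Section \ref{sec:example}}\label{app:B}

\begin{proof}[Proof of Proposition \ref{prop:example}]
As $F$ is smooth, \eqref{eq:dX} has a unique solution up to an explosion time. Let
\[
V(t,x)=\tfrac12\log(1+|x|^2)-(3-2t)\arctan v .
\]
On $[0,1]\times\R^2$ the functions $\partial_tV$, $\Df_xV$ and $\Df_x^2V$ are bounded, and so is
\[
\langle F,\Df_xV\rangle=\frac{(u+v)^2}{(3-2t)(1+|x|^2)}-\frac{u}{1+|x|^2}-\frac{v}{1+v^2}.
\]
Thus $V(t,X_t)$ is an It\^o process with bounded coefficients, and almost every path of it stays bounded up to the explosion time. Since $V(t,x)\to\infty$ as $|x|\to\infty$, uniformly in $t$, there is no explosion in $[0,1]$.

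With $W^g=(B^1,B^2)$, equation \eqref{eq:dXg} reads
\[
\df u_t=\frac{u_t^2}{1+v_t^2}\,\df t+\df B^1_t,\qquad v_t=B^2_t,\qquad u_0=4 .
\]
With positive probability, $|B^1|\le1$ and $|B^2|\le1$ throughout $[0,1]$. On this event $z_t=u_t-B^1_t-1$ is non-decreasing, with $z_0=3$ and $z_t\le u_t$. Hence $\dot z_t\ge z_t^2/2$, so that $0<1/z_t\le1/3-t/2$. This is impossible at $t=2/3$, so \eqref{eq:dXg} has no solution on $[0,1]$. If $E^g$ were a martingale, Proposition~\ref{prop:key} and Girsanov's theorem would produce one.
\end{proof}

\section{The equation for the conditioned process}\label{app:C}

The other result of \cite{PAM} whose proof uses \cite[Lemma 3.3]{PMV1} is Theorem~2.4(ii). It too has a short direct proof. As in \cite{PAM}, let $X$ be Markov, and put
\[
h(t,x)=\E\Big[\prod_{t_j\ge t}k(X_{t_j},y_j)\,\Big|\,X_t=x\Big],\qquad\Pi_t=\prod_{t_j<t}k(X_{t_j},y_j),
\]
so that $\E[\Lambda(X)\mid\calF_t]=\Pi_t\,h(t,X_t)$.

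\begin{proposition}
Let Assumption~\ref{ass:growth} hold. Suppose that on each set $(t_{i-1},t_i)\times H$ the derivative $\Df_xh$ exists, is continuous and is bounded by a polynomial in $|x|$. Put $\theta_t=\Qh\Df_x\log h(t,X_t)$. Then $W^h=W-\int_0^\cdot\theta_s\,\df s$ is a cylindrical Wiener process under $\P^h$. Consequently, $X$ is a mild solution with nonlinearity $F+Q\Df_x\log h$, driven by $W^h$.
\end{proposition}

\begin{proof}
By conditioning on $\{|X_0|\le r\}$ we may assume that $X_0$ is bounded. The stochastic convolution is a continuous Gaussian process, so Gronwall's inequality shows that $\|X\|$ has moments of all orders. Fix $e\in H$, $s<T$ and $\Gamma\in\calF_s$. Put $\beta_t=\langle W_t,e\rangle$ and $\phi(t)=\E[\one_\Gamma\Lambda(X)\beta_t]$ for $t\ge s$.

Let $t_{i-1}<t<t+\delta<t_i$. The increment $\beta_{t+\delta}-\beta_t$ is centred and independent of $\calF_t$, so
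\[
\phi(t+\delta)-\phi(t)=\E\Big[\one_\Gamma\Pi_t\,\big\{h(t+\delta,X_{t+\delta})-h(t+\delta,S_\delta X_t)\big\}\,(\beta_{t+\delta}-\beta_t)\Big].
\]
Since $(S_\delta-I)\Qh\to0$ in Hilbert--Schmidt norm as $\delta\downarrow0$, equation \eqref{eq:mild} gives
\[
X_{t+\delta}-S_\delta X_t=\Qh(W_{t+\delta}-W_t)+o(\sqrt\delta)\quad\text{in }L^4 .
\]
The average of $\Df_xh(t+\delta,\cdot)$ over the segment from $S_\delta X_t$ to $X_{t+\delta}$ tends to $\Df_xh(t,X_t)$ in $L^4$, by dominated convergence. The term in braces is therefore $\langle\Df_xh(t,X_t),\Qh(W_{t+\delta}-W_t)\rangle+o(\sqrt\delta)$ in $L^2$. It follows that $\phi$ has the right derivative
\[
\E\big[\one_\Gamma\Pi_t\langle\Qh\Df_xh(t,X_t),e\rangle\big]=\E\big[\one_\Gamma\Lambda(X)\langle\theta_t,e\rangle\big].
\]
This derivative is bounded, and continuous between observation times. As $\phi$ is continuous, it is the integral of this derivative. Also, $\E[\Lambda(X)|\theta_t|]=\E[\Pi_t|\Qh\Df_xh(t,X_t)|]$ is bounded in $t$, so Fubini's theorem applies. Hence $\langle W^h,e\rangle$ is a continuous $\P^h$-martingale. Its quadratic variation is $|e|^2t$, and L\'evy's characterisation finishes the proof.
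\end{proof}

\end{document}
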